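\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\E{\mathbb E}\def\P{\mathbb P}
\def\X{\mathcal X}\def\V{\mathsf V}\def\Ch{\mathsf C}\def\mix{\mathsf m}\def\MM{\mathfrak M}
\def\vp{\varphi}\def\eps{\varepsilon}\def\es{\varnothing}\def\sm{\setminus}
\def\La{\Lambda}\def\De{\Delta}\def\one{\mathbf 1}\def\d{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Functional limit theorems for Gibbs processes\\ and their persistence diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove functional central limit theorems (FCLTs) for geometric statistics of Gibbs point processes, with three contributions. First, we show that a jointly weakly stabilizing family of functionals satisfies an FCLT in the supremum norm if the effect of a local change has bounded variation in the parameter. No rate of stabilization is needed. Second, we obtain an FCLT for the persistence diagram in the plane, with no bound on the diameter of the features. For processes without hard constraints, we also treat all Betti curves in $\R^3$ and the edge-length distribution of the minimal spanning tree in every dimension. These results hold across the percolation thresholds, and to our knowledge they are new even for Poisson processes. Third, we assume only weak spatial mixing of the Gibbs process, again without a rate. The proofs combine a vector-valued Efron--Stein inequality with a coupling that removes a region of space by surgery on two copies of $\R^d$.
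\end{abstract}
\maketitle

\section{Introduction}

Goodness-of-fit tests for point patterns are rarely based on a single number. One usually compares a curve or a surface, such as a Betti curve or the distribution function of a persistence diagram, with its mean under the null model. Gibbs processes are common null models and are expensive to simulate. Calibrating such a test in a large window therefore calls for a functional central limit theorem (FCLT).

For a single statistic, the theory is well developed. Penrose and Yukich \cite{PY} proved a CLT for Poisson functionals under \emph{weak stabilization}, which asks only that the effect of a local change converge as the window grows. This covers persistent Betti numbers at fixed radii \cite{HST}. Hirsch, Otto and Svane \cite{HOS} carried the result over to Gibbs processes by disagreement coupling. It has since been extended to unbounded interaction ranges \cite{HOS2} and applied to further filtrations \cite{Tada}.

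Three obstacles separate these results from the tests described above.
\begin{enumerate}
\item Weak stabilization has given convergence of finite-dimensional distributions, as in \cite{KP,Pen}, but not tightness. The known tightness proofs require fast stabilization.
\item For persistent Betti numbers, fast stabilization is not available at the critical radii of continuum percolation. Existing FCLTs therefore discard features of large diameter \cite{BCHS}, or let the window grow in only one direction \cite{KH}.
\item The CLTs in \cite{HOS,HOS2} require that a dominating random graph does not percolate. Gibbs processes are known to mix far beyond this regime \cite{GJ}.
\end{enumerate}
We address them as follows.
\begin{enumerate}
\item We prove an FCLT under weak stabilization. The rate of stabilization is replaced by a bound on the variation, in the parameter, of the effect of a local change.
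\item We verify the conditions for planar persistence diagrams, for Betti curves and for minimal spanning trees, on parameter ranges that include the critical radii.
\item We replace the percolation condition by weak spatial mixing. For radial pair potentials, mixing is needed only at the given activity.
\end{enumerate}

Several ideas come from other areas. Tightness rests on the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg \cite{IHV}, which lets us apply chaining conditionally on the configuration. To use it, we write the Gibbs process as a local function of independent variables. The difficulty here is that weak mixing allows an influence to travel along the boundary of a resampled region. We avoid creating a boundary by joining two copies of $\R^d$ into a closed surface. This adapts the heuristic ``wormhole array'' argument of Swingle and McGreevy \cite{SM} for quantum phases. For general interactions we instead lower the activity slowly in space. Paths of lattice Gibbs states were used to build local channels in \cite{MKS} and to prove spectral gaps in \cite{YK}. The resulting update is a tempered transition in the sense of Neal \cite{Neal}, and we conclude by coupling from the past as in \cite{BS,Sp}.

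Section \ref{sec:mod} states the assumptions and the main results, Theorems \ref{thm:1}--\ref{thm:3}. In Section \ref{sec:exa}, we check the conditions of Theorem \ref{thm:1} for persistent Betti numbers, which proves Theorem \ref{thm:2}. Section \ref{sec:sur} constructs the couplings and proves Theorem \ref{thm:3}. Section \ref{sec:fclt} proves Theorem \ref{thm:1}.

\section{Model and main results}\label{sec:mod}

Throughout, $d\ge2$ and $B_r(x)$ is the closed Euclidean ball, with $B_r:=B_r(0)$. We write $\osc f:=\sup f-\inf f$. The constant $C$ may change from line to line.

\subsection{Assumptions on the Gibbs process}

Let $E$ be a translation-invariant, hereditary energy on the finite subsets of $\R^d$, with $E(\es)=0$ and $E(\{0\})<\infty$. A locally finite configuration is \emph{admissible} if all its finite subsets have finite energy. All configurations and boundary conditions below are admissible. We assume that the Papangelou intensity $\kappa(x,\psi):=e^{E(\psi)-E(\psi\cup\{x\})}$ is bounded and has finite range:
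\[
\kappa\le\alpha,\qquad \kappa(x,\psi)=\kappa(x,\psi\cap B_{r_0}(x)).
\]
Fix an activity $z>0$. For a bounded Borel set $W$, the partition function is
\[
Z_W(\psi):=\sum_{k\ge0}\frac{z^k}{k!}\int_{W^k}\prod_{i\le k}\kappa\big(x_i,(\psi\sm W)\cup\{x_1,\dots,x_{i-1}\}\big)\d x\ \in[1,e^{z\alpha|W|}].
\]
The \emph{Gibbs kernel} $P_W(\psi,\cdot)$ keeps $\psi\sm W$ and draws the points in $W$ according to these weights. A \emph{Gibbs process} $\X$ is a point process whose law is invariant under every $P_W$. It is dominated by a Poisson process, and it is locally absolutely continuous with respect to one. Since $W$ is empty with conditional probability $1/Z_W$, we have the deletion bound
\begin{equation}\label{eq:del}
\E f(\X\sm W)\le e^{z\alpha|W|}\,\E f(\X),\qquad f\ge0 .
\end{equation}

For $A\subseteq W$, let $\mix_z(A,W)$ be the supremum over $\psi,\psi'$ of the total variation distance between the restrictions of $P_W(\psi,\cdot)$ and $P_W(\psi',\cdot)$ to $A$. We assume one of the following two forms of weak spatial mixing.
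\begin{itemize}
\item[(A)] The interaction is given by a radial pair potential, $\kappa(x,\psi)=\prod_{y\in\psi}b(|x-y|)$. Here $b$ has bounded variation, and either $b\le1$ or $b$ vanishes near $0$. For every compact subset $A$ of a bounded open set $W$, we have $\mix_z(RA,RW)\to0$ as $R\to\infty$.
\item[(B)] The interaction is arbitrary, and $\sup_{t\le z}\mix_t(B_n,B_{2n})\to0$ as $n\to\infty$.
\end{itemize}

\begin{example}[Subcritical processes]
If a Poisson process of intensity $z\alpha$ does not percolate at connection distance $r_0$, with $r_0$ strictly below the critical distance, then (B) follows from the total variation bound in \cite[Section 4.2]{HOS}. This includes the Poisson process itself.
\end{example}

\begin{example}[Repulsive pair potentials]
Let $b\le1$, and let $1/\lambda_{\rm spec}$ be the supremum of the Fourier transform of $b(|\cdot|)-1$. For $z<\lambda_{\rm spec}$, it is shown in \cite{GJ} that changing an activity function bounded by $z$ on a set $A'$ changes the law on $A$ by at most $C|A|e^{-\dist(A,A')/C}$ in total variation. A boundary condition only lowers the activity near the boundary, so (B) holds. For hard discs this allows $z\pi r_0^2<7.55$, whereas percolation sets in near $4.51$. For hard spheres, the gain grows exponentially with the dimension \cite{GJ}.
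\end{example}

\subsection{Assumptions on the functionals and main results}

Let $T\subseteq\R^k$ be compact. Let $H=(H_t)_{t\in T}$ be translation-invariant functionals of finite configurations with $H_t(\es)=0$. We write $\|\cdot\|$ for the supremum norm on $T$. Quantities whose moments appear below are assumed to be measurable, as they are in the examples. Weak convergence in $\ell^\infty(T)$ is meant as in \cite{VW}.

A \emph{cube} is a set $w+Q_m$, where $Q_m:=[-m/2,m/2]^d$, $w\in\Z^d$ and $m\in\N$. We study the process
\[
G_n(t):=n^{-d/2}\big(H_t(\X\cap Q_n)-\E H_t(\X\cap Q_n)\big).
\]
The conditions concern the effect of emptying a cube $Q'$ when the window is a cube $Q$,
\[
\De_t(Q,Q'):=H_t(\X\cap Q)-H_t((\X\cap Q)\sm Q').
\]
Below, $c$ is a constant that does not depend on $Q$, $Q'$ or $a$.
\begin{itemize}
\item[(M)] \emph{Moments.} $\E\|\De(Q,Q')\|^5\le c|Q'|^c$.
\item[(S)] \emph{Weak stabilization.} For each $t\in T$ and $l\in\N$, almost surely $\De_{t'}(Q,Q_l)$ converges as $t'\to t$ and $\dist(0,Q^c)\to\infty$.
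\end{itemize}
The null set in (S) may depend on $t$.

A \emph{box} is a product of $k$ intervals. The \emph{variation} $\V(f)$ of a function on $T$ is the infimum of the total variation norms of signed measures $\nu$ on boxes with $f=\int\one_\Pi\,\nu(\mathrm d\Pi)$. Our basic condition for tightness is
\begin{itemize}
\item[(V$_0$)] $\E\V(\De(Q,Q'))^5\le c|Q'|^c$.
\end{itemize}
For persistence diagrams, we need to exempt a small random set of values of the first coordinate $t_1$.
\begin{itemize}
\item[(V)] We have $\E\V(H(\X\cap Q))^5\le c|Q|^c$. For each $a\ge1$, there are a function $\De^a$ on $T$ and a union $I^a$ of $J$ intervals of the form $[\gamma,\gamma')$, both determined by $\X$, such that $\De_t(Q,Q')=\De^a_t$ whenever $t_1\notin I^a$. The set $I^a$ depends only on the points within distance $c(a+|Q'|)$ of $Q'$, and
\[
\E\V(\De^a)^5\le c(a|Q'|)^c,\qquad \E J^5\le c|Q'|^c,\qquad \sup_r\P(r\in I^a)\le c|Q'|^ca^{-1/c}.
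\]
\end{itemize}
Taking $I^a=\es$ shows that (V$_0$) implies (V).

\begin{theorem}[FCLT under weak stabilization]\label{thm:1}
Assume (A) or (B), and let $H$ satisfy (M) and (V). Then $\sup_n\E\|G_n\|<\infty$.

If (S) also holds, then $G_n$ converges in distribution in $\ell^\infty(T)$ to a centered Gaussian process with continuous paths, and the covariances converge. The limiting variance at $t$ is zero if and only if the limit in (S) vanishes almost surely for every $l$.
\end{theorem}

When $T$ is a point, (V$_0$) is the same as (M). Hence Theorem \ref{thm:1} contains the weak-stabilization CLT of \cite{HOS}.

For finite $\vp$ and $0\le r\le s$, the \emph{persistent Betti number} $\beta_q^{r,s}(\vp)$ is the rank of the map induced in degree-$q$ homology, over a fixed field, by the inclusion $\bigcup_{x\in\vp}B_r(x)\subseteq\bigcup_{x\in\vp}B_s(x)$. It counts the points of the persistence diagram that are born by time $r$ and die after time $s$. Put $T_\tau:=\{(r,s):0\le r\le s\le\tau\}$.

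\begin{theorem}[FCLT for persistence diagrams and Betti curves]\label{thm:2}
Assume (A) or (B), and let $\tau<\infty$. The FCLT of Theorem \ref{thm:1} holds for the following functionals.
\begin{enumerate}
\item[(a)] For $d=2$ and $q\in\{0,1\}$, the function $(r,s)\mapsto\beta_q^{r,s}$ on $T_\tau$.
\item[(b)] The Betti curve $r\mapsto\beta_q^{r,r}$ on $[0,\tau]$, if $q=d-1$. If $\kappa>0$, this also holds for $q=0$, and for every $q$ when $d=3$.
\item[(c)] For all $d$ and $q$, the Betti curve on any compact set that avoids a fixed countable set of radii.
\end{enumerate}
For all $d$ and $q$, the Betti curve satisfies $\sup_n\E\|G_n\|<\infty$ on the whole interval $[0,\tau]$.
\end{theorem}

The minimal spanning tree of $\vp\ne\es$ has exactly $\beta_0^{r,r}(\vp)-1$ edges longer than $2r$. Thus (b) gives an FCLT for its edge-length distribution, whose finite-dimensional limits for Poisson input were found in \cite{Pen}. We do not know whether (a) extends to $d\ge3$, or whether the countable set in (c) can be non-empty. We obtain no rates of convergence.

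The mixing assumption enters only through the next result. For $R\in\N$ and $v\in\Z^d$, the \emph{cell} $v$ is the set $Rv+[-R/2,R/2)^d$. We write $\La_j(v):=\{u\in\Z^d:|u-v|_\infty\le j\}$ and $\La_j:=\La_j(0)$. A set of sites is identified with the union of its cells.

\begin{theorem}[Local representation]\label{thm:3}
Assume (A) or (B). Then the Gibbs process is unique in law, and hence stationary. There are $R\in\N$ and an i.i.d.\ field $\omega=(\omega_v)_{v\in\Z^d}$ such that $\X=\Phi(\omega)$, where shifting $\omega$ by $v$ shifts $\Phi(\omega)$ by $Rv$. Moreover, there are radii $L_v$ with $\P(L_v>j)\le Ce^{-j/C}$ such that the event $\{L_v\le j\}$, and on this event the content of cell $v$, are determined by $(\omega_u)_{u\in\La_j(v)}$.
\end{theorem}

In particular, $\X$ is ergodic. For lattice fields, Spinka \cite{Sp} obtained exponential tails under exponential strong spatial mixing, and power-law tails under exponential weak spatial mixing.

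\section{Examples}\label{sec:exa}

In this section, we deduce Theorem \ref{thm:2} from Theorems \ref{thm:1} and \ref{thm:3}. Fix $\tau$ and put $\tau_+:=\tau+1$. The \emph{filtration value} of a simplex is the radius of the smallest ball containing its vertices. By local absolute continuity, a fixed positive number is almost surely not a filtration value of $\X$.

\subsection{Example for Theorem \ref{thm:1}: Betti curves}

The following lemma uses the stability of ranks under the addition of one simplex, compare \cite{HST,STY}.

\begin{lemma}[Bounded variation]\label{lem:bv}
The functional $\beta_q^{r,s}$ satisfies (M) on $T_\tau$. It satisfies (V$_0$) on each of the segments $\{r=s\}$ and $\{s=\tau\}$. On the first segment, (S) fails at no more than countably many points.
\end{lemma}

\begin{proof}
Let $\Ch_q(r)$ be the span of the $q$-simplices with filtration value at most $r$, and set $\partial\Ch_0:=0$. The cycles in $\Ch_q(r)$ form a space of dimension $\dim\Ch_q(r)-\dim\partial\Ch_q(r)$. Those that are boundaries at time $s$ form the space $\Ch_q(r)\cap\partial\Ch_{q+1}(s)$. By the nerve theorem,
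\[
\beta_q^{r,s}=\dim\big(\Ch_q(r)+\partial\Ch_{q+1}(s)\big)-\dim\partial\Ch_q(r)-\dim\partial\Ch_{q+1}(s).
\]
Each term is the dimension of a span, and each generator becomes present when $r$ or $s$ reaches a filtration value.

Restoring the points of $Q'$ adds at most $Cm^{q+2}$ generators, where $m$ is the number of points within distance $2\tau$ of $Q'$. Add them one at a time. A generator $e$ raises the dimension by one exactly when it is present and lies outside the span of the earlier generators that are present. This gives (M). On either segment, this happens on an interval of values of $r$, which gives (V$_0$).

Now let $Q'=Q_l$ and $r=s$. For large $Q$, the list of new generators does not depend on $Q$. The left endpoint of the interval of $e$ is then fixed. The right endpoint decreases as $Q$ grows, so it converges. Thus (S) holds at $r$ unless $r$ equals one of finitely many random numbers with positive probability. Taking all $l$ into account excludes only countably many $r$.
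\end{proof}

\subsection{Example for Theorem \ref{thm:1}: Components and cavities}

For a configuration $\vp$, put $h:=\dist(\cdot,\vp)$ and let $O_r:=\{h>r\}$ be the vacant set. Call a point \emph{deep} if $h>\tau$ there. For finite $\vp$, Alexander duality gives
\begin{equation}\label{eq:alex}
\beta_{d-1}^{r,s}(\vp)+1=\#\{\text{components of $O_r$ that meet $O_s$}\}.
\end{equation}
Let $U$ be a closed ball whose interior contains the closed $\tau_+$-neighborhood of $Q'$. Emptying $Q'$ does not change $\min(h,\tau_+)$ outside the interior of $U$. Hence the components that avoid $U$ cancel in $\De(Q,Q')$.

\begin{lemma}[Uniqueness]\label{lem:uniq}
Fix $r\le\tau$, and let $\vp$ be $\X$ or $\X\sm Q_l$. Almost surely, $O_r$ has at most one unbounded component, and such a component contains a deep point. If $\kappa>0$, then $O_r^c$ also has at most one unbounded component.
\end{lemma}

\begin{proof}
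By \eqref{eq:del}, it suffices to consider $\X$. We follow Burton and Keane \cite{BK}. By ergodicity, the number of unbounded components of $O_r$ is almost surely constant. Deleting the points in $B_{a+\tau_+}$ merges all components that meet $B_a$ and makes the origin deep. It creates no new unbounded component. By \eqref{eq:del}, the resulting configuration has every almost sure property of $\X$.

Thus the number of unbounded components cannot be finite and at least two. If it were infinite, then with positive probability some component would have at least three ends. The counting argument of \cite{BK} excludes this, using only stationarity and the finite mean number of components in a unit cube. If there is exactly one unbounded component, it contains a deep point with positive probability, and so almost surely.

If $\kappa>0$, then the Gibbs kernels are equivalent to Poisson laws. The same argument then applies to $O_r^c$, with insertion in place of deletion.
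\end{proof}

\begin{lemma}[No exceptional radii]\label{lem:S}
The functional $\beta_{d-1}^{r,s}$ satisfies (S) on $T_\tau$. If $\kappa>0$, then $\beta_0^{r,r}$ satisfies (S) on $[0,\tau]$.
\end{lemma}

\begin{proof}
Fix $(r,s)$, and let $\vp$ be $\X$ or $\X\sm Q_l$. By \eqref{eq:alex}, we must count the components of $O_{r'}$ that meet both $U$ and $O_{s'}$, in the configuration $\vp\cap Q$. We show that this number is constant for $(r',s')$ close to $(r,s)$ and $Q$ large. On any given compact set, $\vp\cap Q$ and $\vp$ eventually have the same distance function $h$.

If a point lies in the convex hull of its nearest neighbors in $\vp$, then its $h$-value is a filtration value. Hence, almost surely, near each point of $\{h=r\}$ there is a direction in which $h$ increases at a positive rate. (For $r=0$, move radially.) It follows that the components of $\{h\ge r\}$ form a locally finite family, and that they are the closures of the components of $O_r$.

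Enlarge $U$ so that, for both choices of $\vp$, each of these closures that meets $U$ also meets its interior. This excludes only countably many radii. Let $D_1,\dots,D_m$ be the components of $O_r$ that meet $U$. By compactness, there are compact connected sets $F_i\subseteq D_i$ meeting $U$ with the following property. For $r'$ close to $r$, each point of $O_{r'}\cap U$ is joined to some $F_i$ by a short, possibly trivial, segment along which $h$ increases. For such $r'$, each $F_i$ lies in a single component of $O_{r'}$.

A bounded $D_i$ is surrounded by a compact set on which $h<r$. It therefore stays separated from the other $D_j$ and keeps the same maximum of $h$. This maximum is a positive filtration value, so it differs from $s$. By Lemma \ref{lem:uniq}, at most one $D_i$ is unbounded, and we may include a deep point in the corresponding $F_i$. This proves the first claim.

For $\beta_0$, only the clusters containing a point within distance $2\tau$ of $Q_l$ matter. Almost surely, no two points are at distance exactly $2r$. The finite clusters are therefore unchanged for $r'$ close to $r$ and $Q$ large. The remaining points near $Q_l$ belong to the unique infinite cluster. They are joined by finitely many edges, and these edges persist.
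\end{proof}

\subsection{Example for Theorem \ref{thm:1}: The planar persistence diagram}

A local change can alter the pairing of many births and deaths, so Lemma \ref{lem:bv} does not bound the variation in two parameters. We show that at each fixed radius, large holes without a deep point are unlikely.

\begin{lemma}[Variation of the diagram]\label{lem:plane}
If $d=2$, then $\beta_1^{r,s}$ satisfies (V) on $T_\tau$.
\end{lemma}

\begin{proof}
The first requirement of (V) holds because the diagram of $m$ points has at most $m^2$ points. By \eqref{eq:alex}, we have $\beta_1^{r,s}=\beta_1^{r,\tau}+F(r,s)$, where $F(r,s)$ counts the components of $O_r$ with $s<\sup h\le\tau$. The first term is covered by Lemma \ref{lem:bv}.

Center $Q'$ at the origin and take $U=B_u$, where $u:=|Q'|^{1/2}+\tau_+$. Put $\vp:=\X\cap Q$. For $a\le u$, we may take $I^a=[0,\tau_+)$ and $\De^a=0$. Suppose from now on that $a>u$.

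\smallskip\noindent\textbf{Local approximation.}
Let $F^a$ count only those components that lie in the interior of $B_a$. Assign each of them to its highest point $y$, breaking ties lexicographically. A given $y$ contributes exactly when $s<h(y)$ and $r$ lies in a certain interval. Each such $y$ is the circumcenter of three points of $B_{a+\tau}$. Hence $\V(F^a)\le\#(\X\cap B_{a+\tau})^3$, both for $\vp$ and for $\vp\sm Q'$. We obtain $\De^a$ from $\De(Q,Q')$ by replacing $F$ with $F^a$.

\smallskip\noindent\textbf{The exceptional set.}
Let $\mathcal W$ be the set of local maxima of $h|_{\partial B_u}$ that are not deep. Each of them is equidistant from two points of $\vp$, or is the point of the circle farthest from one point of $\vp$. Therefore $\#\mathcal W\le\#(\X\cap B_{u+\tau})^2$.

For $w\in\mathcal W$, let $\mathcal A_a(w,r)$ be the event that $w\in O_r$ and that the component of $w$ in $O_r\cap\{u\le|y|\le a\}$ reaches $\partial B_a$ and contains no deep point. These events decrease in $a$. Reaching $\partial B_a$ and reaching a deep point are both conditions of the form $r<\gamma$. Thus
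\[
I^a:=\{r\ge0:\mathcal A_a(w,r)\text{ occurs for some }w\in\mathcal W\}
\]
is a union of at most $\#\mathcal W$ intervals $[\gamma,\gamma')$. It is determined by $\X\cap B_{a+\tau_+}$.

Consider a component without deep points that meets both $B_u$ and $\partial B_a$, for $\vp$ or for $\vp\sm Q'$. It contains a crossing of the annulus. The arc of $O_r\cap\partial B_u$ on which the crossing starts contains a point of $\mathcal W$, so $r\in I^a$. Hence $\De=\De^a$ for $r\notin I^a$.

\smallskip\noindent\textbf{The probability bound.}
Fix $r$. Let $n_a(\vp)$ be the number of $w\in\mathcal W$ for which $\mathcal A_a(w,r)$ occurs, and put $p(a):=\E n_a(\vp)$. Let $a\ge u+\tau_+$. Cover $\partial B_a$ by at most $Ca$ discs $B_1(y_i)$, and set $W_i:=B_{2\tau_++1}(y_i)\sm B_a$.

Suppose that $\mathcal A_a(w,r)$ occurs, with a crossing that ends at $y\in B_1(y_i)$. Delete the points in $W_i$. For $x\in B_a$ and $t\ge0$,
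\[
|y+ty/a-x|^2\ge|y-x|^2+t^2 .
\]
Hence the outward radial segment of length $\tau_+$ from $y$ now lies in $O_r$ and ends at a deep point. So $\mathcal A_{a+\tau_+}(w,r)$ fails. The deletion does not change $\min(h,\tau_+)$ on $B_{a-\tau_+}$, so $\mathcal A_{a-\tau_+}(w,r)$ still occurs. Therefore
\[
n_a(\vp)\le\sum_i(n_{a-\tau_+}-n_{a+\tau_+})(\vp\sm W_i).
\]
By \eqref{eq:del},
\[
p(a+\tau_+)\le p(a)\le Ca\big(p(a-\tau_+)-p(a+\tau_+)\big).
\]
This gives $p(a+\tau_+)\le(1+1/(Ca))^{-1}p(a-\tau_+)$. Iterating, and using $p(u)\le\E\#\mathcal W\le Cu^4$, we obtain
\[
\P(r\in I^a)\le p(a)\le Cu^4(u/a)^{1/C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (c) and the final bound follow from Lemma \ref{lem:bv}, applied with $\tau\in\N$.

The Euler characteristic is an alternating count of simplices. The effect of emptying $Q_l$ on it is local, so it satisfies (S). It equals $\beta_0-\beta_1$ for $d=2$ and $\beta_0-\beta_1+\beta_2$ for $d=3$. Together with Lemma \ref{lem:S}, this gives (S) in every case of (a) and (b). Part (b) follows. So does (a) for $q=0$, since $\beta_0^{r,s}=\beta_0^{s,s}$. For $q=1$ in (a), use Lemma \ref{lem:plane}.
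\end{proof}

\section{Surgery couplings}\label{sec:sur}

In this section, we prove Theorem \ref{thm:3}. In Section \ref{ss:holes}, we define models from which cells have been removed. We show that the cost of removing one more cell hardly depends on the boundary condition. In Section \ref{ss:upd}, we turn this into a block update that forgets most of its input, and we run this update from the past.

\subsection{Models with holes}\label{ss:holes}

Fix a smooth function $\chi\ge0$, supported in $(-1,1)^d$, whose integer translates sum to one. For finite $S\subseteq\Z^d$, put $\chi_S:=\sum_{v\in S}\chi(\cdot-v)$.

In case (B), the model $\MM_S$ is the Gibbs model on $\R^d$ with activity function $z(1-\chi_S(x/R))$.

In case (A), every Riemannian $d$-manifold carries a Gibbs model. Its reference measure is $z$ times the volume, and its pair weights are $b(\dist(x,y))$, with geodesic distance. By Sard's theorem, some $c_0\in(0,1)$ is a regular value of every $\chi_S$. Then
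\[
\Sigma_S:=\{(x,y)\in\R^d\times\R: y^2+\chi_S(x)=c_0\}
\]
is a smooth hypersurface without boundary. We let $\MM_S$ be the model on $R\Sigma_S$. A subset of $\R^d$ then stands for the part of the surface above it. Note that $\MM_\es$ consists of two independent copies of the original model.

In both cases, $\MM_S$ has no points where $\chi_S(x/R)=1$. Up to translation there are only finitely many local shapes, so for large $R$ all Papangelou intensities are uniformly bounded. Adding $v$ to $S$ changes only the weights of points and pairs inside $A_v:=\La_{d+1}(v)$. Write $Z^S$ and $P^S$ for the partition functions and kernels of $\MM_S$.

\begin{proposition}[The cost of a hole is local]\label{pr:cost}
Assume (A) or (B). As $R\to\infty$,
\[
\theta:=\sup_{S,\ v\notin S}\ \osc\log\big(Z_{A_v}^{S\cup\{v\}}/Z_{A_v}^{S}\big)\to0,
\]
where the oscillation is taken over boundary conditions.
\end{proposition}

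We first treat changes that preserve the topology. In case (A), we call a model \emph{$\eps$-flat} on a coordinate ball if its metric is continuous there and its lengths differ from Euclidean lengths by a factor in $[1-\eps,1+\eps]$. In case (B), we require instead that the activity lie in $[t,t+\eps]$ for some $t\le z$.

\begin{lemma}[Almost flat models]\label{lem:flat}
Fix $n_0$ and $c_1$. Consider a model that is $\eps$-flat on $B_{\sqrt R}\subseteq W$, where $\eps\le c_1R^{-1/2}$. Let $F$ take values in $[0,1]$ and depend only on the points in $B_{n_0}$. Then $\osc P_WF=O(R^{-j})$ for every $j$, uniformly in the model, $W$ and $F$.
\end{lemma}

\begin{proof}
Put $\mix(n):=\mix_z(B_n,B_{2n})$ in case (A), and take the supremum over activities $t\le z$ in case (B). Let $2r_0\le n\le\sqrt R/4$. We claim that the mixing coefficient of the perturbed model for $B_n\subseteq B_{3n}$ is at most $\mix(n)+C\eps n^d$.

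In case (A), the law in $B_{3n}$ has density proportional to $\prod_xf(x)\prod_{\{x,y\}}b(x,y)$ with respect to a Poisson process of intensity $z$. Here $f$ is the volume density times the interaction with the boundary condition. Replace the volume density by one, and replace distances within $B_{3n}$ by Euclidean distances. Keep the interaction with the boundary condition, and call the new factors $f'$ and $b'$. The new law is invariant under the flat kernel $P_{B_{2n}}$. Hence two such laws differ on $B_n$ by at most $\mix(n)$.

To compare the old and new laws, pass through the law with factors $\min(f,f')$ and $\min(b,b')$. Lowering the factors moves a law by at most $1-Z^-/Z$ in total variation, where $Z^-\le Z$ are the normalizing constants. By a union bound and the Georgii--Nguyen--Zessin equation, this is at most
\[
C\int_{B_{3n}}|f-f'|+C\iint_{B_{3n}^2}|b-b'|\le C\eps n^d .
\]
The constants are uniform because $b\le1$ or there is a hard core. For the last inequality, note that the oscillation of $b$ on $[(1-\eps)r,(1+\eps)r]$ has integral $O(\eps)$ in $r$, by bounded variation. In case (B), only the one-point factors change, and we compare with the constant activity $t$. This proves the claim.

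If a function depends only on $B_n$, then its image under $P_{B_{3n}}$ depends only on $B_{4n}$. Its oscillation is reduced by the factor in the claim. Moreover, $P_W=P_WP_{B_{3n}}$. Apply this successively to the powers $n$ of $4$ between $R^{1/(8d)}$ and $R^{1/(4d)}$. The number of factors is of order $\log R$, and they tend to zero uniformly.
\end{proof}

\begin{lemma}[Smooth deformations]\label{lem:def}
In case (A), let $g_0,g_1$ be smooth metrics on a $d$-manifold. Suppose that they agree outside a compact subset $K$ of the interior of a relatively compact set $W$. Then the logarithm of the ratio of the partition functions in $W$ for $R^2g_1$ and $R^2g_0$ has oscillation $o(1)$. In case (B), the same holds for two Lipschitz activity functions with values in $[0,z]$, dilated by $R$.
\end{lemma}

\begin{proof}
Take a continuous partition of unity on $K$, consisting of $O(R^d)$ functions whose supports have $g_0$-diameter at most $1/R$. Pass from $g_0$ to $g_1$ through the metrics $g_0+\sigma(g_1-g_0)$. Starting from $\sigma=0$, add the functions of the partition, divided by $R$, one at a time, and cycle through them $R$ times. There are $O(R^{d+1})$ steps, and $\sigma$ is always within $1/R$ of a constant on $K$. By compactness, each rescaled intermediate model is $CR^{-1/2}$-flat on a coordinate ball of radius $\sqrt R$ around any point of $K$.

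One step changes only the weights of points and pairs in a coordinate ball $B_{n_1}$, where $n_1$ does not depend on $R$. Mark the new model by a prime. Then
\[
Z'_W/Z_W=P_WF,\qquad F:=Z'_{B_{n_1}}/Z_{B_{n_1}} .
\]
The function $F$ depends only on $B_{n_1+2r_0}$, and it is bounded above and below by positive constants. By Lemma \ref{lem:flat}, each step contributes $O(R^{-d-2})$ to the oscillation. The proof for activities is identical.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cost}]
There are finitely many cases up to translation, so fix $S$ and take $v=0$. Case (B) is Lemma \ref{lem:def}.

In case (A), the surfaces $\Sigma_S$ and $\Sigma_{S\cup\{0\}}$ coincide over $\{|x|\ge\sqrt d\}$. By Sard's theorem, there is $\varrho\in(\sqrt d,\sqrt d+1)$ such that the cylinder $\{|x|=\varrho\}$ meets them transversally, in a compact $(d-1)$-manifold $\Gamma$. If $\Gamma$ is empty, the inner and outer parts do not interact, and the ratio is constant.

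Otherwise, $\Gamma$ has a collar $\Gamma\times(-3,3)$ in the surfaces, lying over $\{\sqrt d<|x|<\sqrt d+1\}$. By transversality, it also has a product neighborhood in the cylinder. The map $(x,y)\mapsto e^yx$ identifies the cylinder with $\R^d\sm\{0\}$. Hence there is a smooth embedding
\[
\iota\colon\Gamma\times(-3,3)\to\R^d .
\]
Change the metric on a compact part of the collar, in the same way on both surfaces, so that $\iota$ is a Riemannian isometry on $\Gamma\times[-2,2]$. By Lemma \ref{lem:def}, it suffices to prove the claim for the new metrics. For large $R$, the Gibbs kernel of $\Gamma\times(-1,1)$ is now a Gibbs kernel of the original model in $\R^d$.

Let $Y(\xi,\zeta)$ be its partition function, given configurations $\xi$ on the inner side and $\zeta$ on the outer side. Let $p_{\xi\zeta}$ be the density of the configuration $\eta$ in $\Gamma\times[-\frac12,\frac12]$. By the finite range, $Y(\xi,\zeta)p_{\xi\zeta}(\eta)$ is a function of $(\xi,\eta)$ times a function of $(\eta,\zeta)$. Therefore
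\[
Y(\xi,\zeta)Y(\es,\es)\,p_{\xi\zeta}\,p_{\es\es}=Y(\xi,\es)Y(\es,\zeta)\,p_{\xi\es}\,p_{\es\zeta}.
\]
Take square roots and integrate over $\eta$. If two densities are at total variation distance $\delta$, then $\int\sqrt{pp'}\in[1-\delta,1]$. Apply (A) with $A=\iota(\Gamma\times[-\frac12,\frac12])$ and $W=\iota(\Gamma\times(-1,1))$. Uniformly in $\xi$ and $\zeta$, we obtain
\[
Y(\xi,\zeta)=(1+o(1))\,Y(\xi,\es)Y(\es,\zeta)/Y(\es,\es).
\]
Now integrate over the configurations in the rest of $A_0$. Up to a factor $1+o(1)$, each of the two partition functions is a product of an inner and an outer integral. The inner integral does not depend on the boundary condition, and the outer one is the same for both surfaces.
\end{proof}

\subsection{A block update and coupling from the past}\label{ss:upd}

\begin{proposition}[Block update]\label{pr:upd}
For large $R$, there are a finite set $\La\subseteq\Z^d$ and a map on configurations of $\MM_\es$, driven by a random seed, with the following properties.
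\begin{enumerate}
\item[(i)] It changes only $\La$, and it preserves $P^\es_\La(\psi,\cdot)$ for every $\psi$.
\item[(ii)] The new content of each cell $u\in\La$ is a function of the seed and of the old content of a set of cells $\mathcal R(u)$. These sets depend only on the seed, lie in a fixed bounded region, and satisfy $\sum_{u\in\La}\E\#\mathcal R(u)\le\#\La/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\La:=\La_{M+d+1}$, with $M$ to be chosen. List the sites of $\La_M$ as $v_1,\dots,v_N$, one residue class modulo $2d+4$ after another. Put $S_j:=\{v_1,\dots,v_j\}$ and
\[
D_j:=P^{S_j}_{A_{v_j}},\qquad U_j:=P^{S_{j-1}}_{A_{v_j}},\qquad f_j:=\log\big(Z^{S_j}_{A_{v_j}}/Z^{S_{j-1}}_{A_{v_j}}\big).
\]
Given the input $\eta_0$, draw $\eta_j$ from $D_j(\eta_{j-1},\cdot)$ for $j=1,\dots,N$. Then put $\eta_N':=\eta_N$, and draw $\eta'_{j-1}$ from $U_j(\eta_j',\cdot)$ for $j=N,\dots,1$. Each draw is realized as a function of an independent seed and of the content of $\La_{d+2}(v_j)\sm A_{v_j}$. Let
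\[
F:=\sum_jf_j(\eta_j),\qquad F':=\sum_jf_j(\eta_j').
\]
The output is $\eta_0'$ if an independent uniform variable on $[0,1]$ is at most $e^{F-F'}$. Otherwise the output is $\eta_0$.

\smallskip\noindent\textbf{Invariance.}
Put $\pi_j:=P_\La^{S_j}(\psi,\cdot)$. Outside $A_{v_j}$, the marginal of $\pi_{j-1}$ has density proportional to $e^{-f_j}$ with respect to the marginal of $\pi_j$. Hence
\[
\pi_{j-1}(\mathrm d\eta)D_j(\eta,\mathrm d\tilde\eta)\ \propto\ e^{-f_j(\tilde\eta)}\pi_j(\mathrm d\tilde\eta)U_j(\tilde\eta,\mathrm d\eta).
\]
If $\eta_0$ has law $\pi_0$, the measure of the accepted paths is therefore proportional to
\[
\min(e^{-F},e^{-F'})\,\pi_N(\mathrm d\eta_N)\prod_jU_j(\eta_j,\mathrm d\eta_{j-1})\prod_jU_j(\eta'_j,\mathrm d\eta'_{j-1}).
\]
This is symmetric in the two halves of the path. So the update is reversible with respect to $\pi_0$, which gives (i).

\smallskip\noindent\textbf{Dependence.}
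We always have $|F-F'|\le N\theta$. Call the seed \emph{regular} if its uniform variable is at most $e^{-N\theta}$. With a regular seed, the output is $\eta_0'$ whatever the input. For the other seeds, take $\mathcal R(u):=\La_{M+d+2}$.

Draws in the same residue class do not read each other's blocks. Hence each of the two passes transmits information over at most $\ell:=(2d+4)^{d+1}$ cells. Moreover, $\eta_N$ is always empty over $\La_{M-1}$. For a regular seed, we may thus take $\mathcal R(u):=\es$ if $u\in\La_{M-1-\ell}$, and $\mathcal R(u):=\La_{2\ell}(u)$ otherwise. Then
\[
\frac1{\#\La}\sum_{u\in\La}\E\#\mathcal R(u)\le\Big(1-\frac{\#\La_{M-1-\ell}}{\#\La}\Big)\#\La_{2\ell}+N\theta\,\#\La_{M+d+2}.
\]
Choose $M=M(d)$ so that the first term is at most $1/4$. By Proposition \ref{pr:cost}, the second term is at most $1/4$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
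Let $\omega_v$ be a Poisson process of rate $1/\#\La$ on $(-\infty,0)$, marked with independent seeds. Each of its points stands for the block update shifted to $v+\La$.

To find the content of a cell at time $0$, look up the last update that covers it. Then ask recursively for the cells in the corresponding set $\mathcal R$, just before that update. Along each line of descent in this tree, the position of the cell in its block is uniform and the seed is fresh, by the memoryless property. So generation $j$ has mean size at most $2^{-j}$. The tree is therefore finite and its depth has exponential tails. Each step has bounded length, so the tree is determined by $\omega$ within a radius $L_v$ that has exponential tails.

Run the updates inside a bounded set $W$ from time $-s$ on, starting from any configuration. If they include all updates in the tree of $v$, then induction from the leaves shows that the final content of cell $v$ depends only on the tree. This defines $\Phi(\omega)$. In case (A), we keep only the upper sheet.

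Now start from $P^\es_W(\psi,\cdot)$, which the updates preserve. Let $s\to\infty$ and then $W\uparrow\R^d$. We find that $P_W(\psi,\cdot)$ converges to the law of $\Phi(\omega)$, locally in total variation and uniformly in $\psi$. Since the Gibbs kernels have finite range, the limit is a Gibbs law. By the uniformity in $\psi$, it is the only one.
\end{proof}

\section{Proof of Theorem \ref{thm:1} -- FCLT under weak stabilization}\label{sec:fclt}

We first identify the finite-dimensional limits by the martingale method of \cite{PY}. We then reduce tightness to chaining for a sum with independent random signs.

Let $\X=\Phi(\omega)$ as in Theorem \ref{thm:3}, and let $\omega'$ be an independent copy of $\omega$. Write $\omega^S$ for the field equal to $\omega'$ on $S$ and to $\omega$ elsewhere. Put
\[
\X^v:=\Phi(\omega^{\{v\}}),\qquad Y_v^Q:=H(\X\cap Q)-H(\X^v\cap Q),\qquad Y_v:=Y_v^{Q_n}.
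\]
Let $K_v$ be the least $j\ge0$ such that $\X$ and $\X^v$ agree outside $\La_j(v)$. A disagreement in cell $u$ forces $L_u\ge|u-v|_\infty$, so $K_v$ has exponential tails. On $\{K_v\le j\}$,
\begin{equation}\label{eq:Y}
Y_v^Q=\De(Q,\La_j(v))[\X]-\De(Q,\La_j(v))[\X^v],
\end{equation}
where the brackets indicate the configuration. Summing over the values of $K_v$, and using (M) with H\"older's inequality, gives
\begin{equation}\label{eq:mom}
\E\big[\|Y_v^Q\|^4\one\{K_v\ge j\}\big]\le Ce^{-j/C},\qquad \E\|Y_v\|^4\le Ce^{-\dist(Rv,Q_n)/C}.
\end{equation}

\subsection{Finite-dimensional distributions}\label{ss:fidi}

By linearity, we may assume in this subsection that $T$ is a point. Let $\mathcal F_v$ be generated by the $\omega_u$ with $u\preceq v$ in lexicographic order. The maps $f\mapsto\E[f(\omega)-f(\omega^{\{v\}})\mid\mathcal F_v]$ are mutually orthogonal projections in $L^2$, and their sum is $f-\E f$. Thus
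\[
n^{d/2}G_n=\sum_v\E[Y_v\mid\mathcal F_v],
\]
and \eqref{eq:mom} gives $\sup_n\E G_n^2<\infty$.

Now assume (S). By \eqref{eq:Y} and \eqref{eq:mom}, $Y_v^Q$ converges in $L^2$ as $\dist(Rv,Q^c)\to\infty$. The limits $Y_v^\infty$ form a stationary field. Put $\xi_v:=\E[Y_v^\infty\mid\mathcal F_v]$. By orthogonality and \eqref{eq:mom},
\[
G_n-n^{-d/2}\sum_{v:\,Rv\in Q_n}\xi_v\to0\quad\text{in }L^2 .
\]
The variable $\E[\xi_v\mid\omega_u,u\in\La_j(v)]$ is again in the range of the $v$th projection. Substituting it for $\xi_v$ therefore causes an $L^2$ error that vanishes as $j\to\infty$, uniformly in $n$. The CLT for stationary finitely dependent fields now shows that $G_n$ is asymptotically normal. It also shows that $\E G_n^2\to\sigma^2:=R^{-d}\E\xi_0^2$.

\smallskip\noindent\textbf{Variance positivity.}
Let $\De^{(l)}$ be the limit in (S). If all these limits vanish, then $\sigma^2=0$ by \eqref{eq:Y}.

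Conversely, suppose that $\P(\De^{(l)}\ne0)>0$. The variable $\De^{(l)}$ vanishes when $Q_l$ is empty, and this event has positive conditional probability given $\X\sm Q_l$. Hence $\De^{(l)}$ is not a function of $\X\sm Q_l$. So there is a bounded local function $g$ with $P_{Q_l}g=0$ and $\E[g(\X)\De^{(l)}]\ne0$.

Let $S_n$ be the sum of the translates of $g$ by $\Z^d\cap Q_n$, evaluated at $\X$. Distant translates are orthogonal, so $\E S_n^2\le Cn^d$. The translate by $w$ is orthogonal to every function of $\X\sm(w+Q_l)$. Hence (S) and (M) give $n^{-d/2}\E[G_nS_n]\to\E[g(\X)\De^{(l)}]$. By the Cauchy--Schwarz inequality, $\sigma^2>0$.

\subsection{Reduction to random signs}

The following inequality and its proof are adapted from \cite{IHV}, where the discrete cube is treated.

\begin{lemma}[Vector-valued Efron--Stein inequality]\label{lem:ES}
Let $f$ take values in a space with a seminorm $|\cdot|_*$, and let $V\subseteq\Z^d$ be finite. Then
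\[
\E|f(\omega)-f(\omega^V)|_*\le\int_0^1\E\Big|\sum_{v\in V}\epsilon_v\zeta_v\big(f(\omega)-f(\omega^{\{v\}})\big)\Big|_*\frac{\mathrm dp}{2p(1-p)} .
\]
Here the $\epsilon_v$ are uniform signs and the $\zeta_v$ are Bernoulli variables with mean $2p(1-p)$. They are independent of each other and of $(\omega,\omega')$.
\end{lemma}

\begin{proof}
Let $S$ contain each site of $V$ independently with probability $p$, and put $\delta_v:=\one\{v\in S\}$. Then $\E[(\delta_v-p)(2\delta_v-1)]=2p(1-p)$. For fixed $\omega$ and $\omega'$, it follows that
\begin{align*}
\frac{\mathrm d}{\mathrm dp}\E_Sf(\omega^S)&=\sum_v\E_S\big[f(\omega^{S\cup\{v\}})-f(\omega^{S\sm\{v\}})\big]\\
&=\frac1{2p(1-p)}\E_S\sum_v(\delta_v-p)\big(f(\omega^S)-f(\omega^{S\triangle\{v\}})\big).
\end{align*}
Integrate over $p$, take seminorms, and average over $(\omega,\omega')$. For fixed $S$, exchanging $\omega$ and $\omega'$ on $S$ preserves their joint law. It turns all the last differences simultaneously into $f(\omega)-f(\omega^{\{v\}})$. Finally, by Jensen's inequality we may replace $\delta_v-p$ by the difference between $\delta_v$ and an independent copy. This difference has the law of $\epsilon_v\zeta_v$.
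\end{proof}

Put $N:=n^d$ and $V:=\{v:Rv\in Q_{2n}\}$. From now on, sums over $v$ run over $V$. Define the random pseudometric
\[
\rho(t,t')^2:=N^{-1}\sum_v(Y_v(t)-Y_v(t'))^2 .
\]
Let $\mathcal N(\eps)$ be the least number of sets of $\rho$-diameter at most $\eps$ that cover $T$.

\begin{lemma}[Entropy bound]\label{lem:ent}
Under (M) and (V), the integral $\mathcal J_n:=\int_0^\infty\log\mathcal N(\eps)\d\eps$ satisfies $\sup_n\E\mathcal J_n<\infty$.
\end{lemma}

\begin{proof}
\textbf{A deterministic bound.}
Consider functions $f_v=\int\one_\Pi\,\nu_v(\mathrm d\Pi)$ in place of the $Y_v$, where $\nu_v$ has total variation at most $2\V(f_v)$. Put $M:=N^{-1}\sum_v\|f_v\|\V(f_v)$. The squared distance between $t$ and $t'$ is at most the mass of the boxes separating them, under the measure $2N^{-1}\sum_v\|f_v\||\nu_v|$. This measure has total mass at most $4M$.

On each axis, assign the mass of a box to both endpoints of its side. Cut the axis into at most $C(1+M\eps^{-2})$ points and open intervals, such that each interval has mass at most $\eps^2/k$. Products of these pieces have diameter at most $\eps$. So the logarithm of the covering number is at most $C\log(2+M\eps^{-2})$.

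\smallskip\noindent\textbf{Approximation.}
For each $a\ge1$, we construct functions $Y_v^a$ with $\|Y^a_v\|\le\|Y_v\|$ such that
\[
M_a:=N^{-1}\sum_v\|Y_v\|\V(Y_v^a)\quad\text{and}\quad e_a^2:=\sup_tN^{-1}\sum_v(Y_v(t)-Y_v^a(t))^2
\]
satisfy
\begin{equation}\label{eq:app}
\E M_a\le Ca^C,\qquad \E e_a^2\le Ca^{-1/C}.
\end{equation}
For $a>\sqrt n$, take $Y_v^a:=Y_v$ and use the first part of (V).

For $a\le\sqrt n$, put $j:=\lceil(\log2a)^2\rceil$. Apply (V) with $Q'=\La_j(v)$ to both $\X$ and $\X^v$. Let $I_v$ be the union of the two exceptional sets, and let $J_v$ be the total number of their intervals. Define
\[
Y_v^a(t):=Y_v(t)\one\{K_v\le j\}\one\{t_1\notin I_v\}.
\]
By \eqref{eq:Y},
\[
\V(Y_v^a)\le(J_v+1)\big(\V(\De^a[\X])+\V(\De^a[\X^v])\big).
\]
H\"older's inequality gives the first bound in \eqref{eq:app}.

For the second bound, let $\Theta:=\sup_r\#\{v:r\in I_v\}$. Then
\[
e_a^4\le\Big(N^{-1}\sum_v\|Y_v\|^4\Big)\,N^{-1}\big(\#\{v:K_v>j\}+\Theta\big).
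\]
Since $\P(K_v>j)\le C/a$, it suffices to show that $\E\Theta^2\le CN^2a^{-1/C}$. Now $\Theta^2$ is at most the number of ordered pairs $(u,v)$ with $I_u\cap I_v\ne\es$. The pairs with $|u-v|\le Ca$ number at most $CNa^d\le CN^2a^{-d}$.

For the other pairs, we use Theorem \ref{thm:3}. Replace $I_v$ by the empty set if, for $\omega$ or $\omega^{\{v\}}$, one of the radii $L_u$ of the cells on which $I_v$ depends exceeds $a$. This happens with probability at most $Ce^{-a/C}$, and it makes distant sets independent. If two intervals of the form $[\gamma,\gamma')$ intersect, then one of them contains the left endpoint of the other. Hence
\[
\P(I_u\cap I_v\ne\es)\le\E J_u\,\sup_r\P(r\in I_v)+\E J_v\,\sup_r\P(r\in I_u)+Ce^{-a/C}\le Ca^{-1/C}.
\]
This proves \eqref{eq:app}.

\smallskip\noindent\textbf{Summation.}
If $\eps\ge4e_a$, the deterministic bound gives $\log\mathcal N(\eps)\le C\log(2+M_a\eps^{-2})$. Put $e_{1/2}^2:=N^{-1}\sum_v\|Y_v\|^2$, so that $\mathcal N(\eps)=1$ for $\eps\ge4e_{1/2}$. For any smaller $\eps$, use the first $a\in\{1,2,4,\dots\}$ with $\eps\ge4e_a$. Then
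\[
\mathcal J_n\le C\sum_a\int_0^{4e_{a/2}}\log(2+M_a\eps^{-2})\d\eps\le C\sum_a\big(e_{a/2}\log(2+M_a)+e_{a/2}^{1/2}\big).
\]
By \eqref{eq:app} and the Cauchy--Schwarz and Jensen inequalities, the summand has mean at most $Ca^{-1/C}\log(2a)$. This is summable over powers of two.
\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\mathcal U$ be a finite cover of $T$, and put $|f|_{\mathcal U}:=\max_{U\in\mathcal U}\osc_Uf$. Let $\eta_n$ be the largest $\rho$-diameter of a member of $\mathcal U$. We claim that
\begin{equation}\label{eq:key}
\E|G_n|_{\mathcal U}\le C(\E\eta_n)^{1/4}+o(1),
\end{equation}
where $C$ does not depend on $\mathcal U$.

Let $f(\omega):=N^{-1/2}H(\Phi(\omega)\cap Q_n)$. By Jensen's inequality, $\E|G_n|_{\mathcal U}\le\E|f(\omega)-f(\omega')|_{\mathcal U}$. By Theorem \ref{thm:3}, we have $f(\omega')=f(\omega^V)$ outside an event of probability at most $Ce^{-n/C}$. By (M), that event contributes $o(1)$. We may therefore apply Lemma \ref{lem:ES}.

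Given $\omega$, $\omega'$ and $\zeta$, the process $N^{-1/2}\sum_v\epsilon_v\zeta_vY_v$ is sub-Gaussian for its natural pseudometric, which is at most $\rho$. In that pseudometric, the members of $\mathcal U$ have diameter at most
\[
\eta:=\min\Big\{\eta_n,\ 2\Big(N^{-1}\sum_v\zeta_v\|Y_v\|^2\Big)^{1/2}\Big\}.
\]
Dudley's inequality \cite[Corollary 2.2.8]{VW} bounds the expected supremum of its increments over pairs at distance at most $\eta$ by
\[
C\int_0^\eta\sqrt{\log\mathcal N(\eps)}\d\eps\le C\sqrt{\eta\mathcal J_n}.
\]
By Lemma \ref{lem:ent} and \eqref{eq:mom}, the mean of the right-hand side is at most
\[
C\min\big\{(\E\eta_n)^{1/2},(p(1-p))^{1/4}\big\}\le C(\E\eta_n)^{1/4}(p(1-p))^{1/8}.
\]
This is integrable against $\mathrm dp/(p(1-p))$, which proves \eqref{eq:key}.

Taking $\mathcal U=\{T\}$, and adding the variance bound at one point from Section \ref{ss:fidi}, gives $\sup_n\E\|G_n\|<\infty$.

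Now assume (S), and fix $\eps>0$. For $t\in T$ and $\delta>0$, let $\mathcal B_v(t,\delta)$ be the event that the oscillation of $Y_v^Q$ on $\{t':|t'-t|<\delta\}$ exceeds $\eps$ for some cube $Q$ with $\dist(Rv,Q^c)\ge1/\delta$. By (S) and \eqref{eq:Y}, there is $\delta_t>0$ with $\P(\mathcal B_0(t,\delta_t))\le\eps^4$. Let $\mathcal U$ be a cover of $T$ by finitely many of these neighborhoods, with centers $t_1,\dots,t_m$. Let $V'$ be the set of $v\in V$ with $\dist(Rv,Q_n^c)<\max_i1/\delta_{t_i}$. Then
\[
\eta_n^2\le C\eps^2+\frac4N\sum_{v\in V'}\|Y_v\|^2+4\Big(\frac1N\sum_v\|Y_v\|^4\Big)^{1/2}\max_{i\le m}\Big(\frac1N\sum_v\one_{\mathcal B_v(t_i,\delta_{t_i})}\Big)^{1/2}.
\]
By \eqref{eq:mom}, the second term has mean $o(1)$. By the ergodic theorem, each of the $m$ averages in the last factor converges in $L^1$ to a constant that is at most $C\eps^4$. Therefore $\limsup_n\E\eta_n^2\le C\eps^2$, and \eqref{eq:key} gives
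\[
\limsup_{n\to\infty}\E|G_n|_{\mathcal U}\le C\eps^{1/4}.
\]
The open cover $\mathcal U$ has a positive Lebesgue number. Hence $(G_n)$ is asymptotically uniformly equicontinuous in probability, for the Euclidean metric on $T$. Together with the convergence of the finite-dimensional distributions, this implies weak convergence in $\ell^\infty(T)$ to a process with continuous paths \cite[Section 1.5]{VW}.
\end{proof}

\end{document}
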